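\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\toP}{\overset{P}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Bernstein--von Mises Theorem\\ for the Median of Means Posterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minsker and Yao built a robust posterior distribution from a median of means estimate of the log-likelihood, and proved a Bernstein--von Mises theorem for it. We give a short, self-contained proof of that theorem, including the asymptotic normality of its centering. The proof (a) never differentiates the robust log-likelihood, (b) needs no entropy bounds and no separate consistency step, and (c) removes an equicontinuity assumption on the score. The guarantees for contaminated samples follow from the same three elementary lemmas.
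\end{abstract}

\section{Introduction.}

A single corrupted observation can move a posterior distribution far from the truth. \citet{MY} proposed a remedy: split the sample into blocks, and combine the block log-likelihoods by a Huber-type estimator of location instead of averaging them. Their main theorem says that on clean data this costs nothing asymptotically. The purpose of this paper is to give a simpler proof.

We first fix the setting. Let $X,X_1,\ldots,X_N$ be i.i.d.\ with law $P$. We observe $X_1',\ldots,X_N'$, where $X_i'=X_i$ except for at most $\cO$ indices, at which the values are arbitrary. The model is a family of densities $\{p_\theta\}$, possibly misspecified, indexed by a compact set $\Theta\subset\R^d$. Fix $\theta'\in\Theta$ and put
\[
\ell(\theta,x)=-\log p_\theta(x),\qquad f_\theta(x)=\ell(\theta,x)-\ell(\theta',x),\qquad L(\theta)=\E f_\theta(X).
\]
We suppose that $L$ has a unique minimizer $\theta_0$, which lies in the interior of $\Theta$.

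Partition the indices into blocks $G_1,\ldots,G_k$ of size $n$, so that $N=nk$. Given a smoothed Huber loss $\rho$ and scales $\Delta_n\to\infty$, let
\begin{equation}\label{eq:Lhat}
\wh L(\theta)\in\operatorname*{arg\,min}_{z\in\R}\sum_{j=1}^k\rho\Big(\sqrt n\,\frac{\bar L_j(\theta)-z}{\Delta_n}\Big),
\qquad \bar L_j(\theta)=\frac1n\sum_{i\in G_j}f_\theta(X_i').
\end{equation}
For a prior density $\pi$ on $\Theta$, the robust posterior $\wh\Pi_N$ has density proportional to $\pi(\theta)e^{-N\wh L(\theta)}$. When $k=1$, it is the ordinary posterior $\Pi_N$.

Gaussian approximation of $\Pi_N$ is classical; see \citet{vdV} and, for misspecified models, \citet{KvdV}. Posteriors built from other criteria are treated by \citet{CH}, \citet{Miller} and \citet{MAR}. General results of this kind require a quadratic expansion of the criterion, or conditions that imply one. Here the expansion is the main difficulty, because $\wh L$ is an implicit, nonlinear function of the block averages. The convexity argument of \citet{Brunel} does not apply either, since $\wh L$ need not be convex.

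The only earlier proof for $\wh\Pi_N$ that we know is that of \citet{MY}. It differentiates $\wh L$ implicitly and imports four results from \citet{M20}: a uniform deviation bound for $\wh L$, consistency of its minimizer, asymptotic equicontinuity of $\partial_\theta\wh L$, and central limit theorems for this gradient and for the minimizer. It then integrates the gradient and estimates the posterior separately on three regions. The current version of \citet{M20} proves asymptotic normality of a related min-max estimator, with only two moments and no equicontinuity assumption, using Bahadur-type representations and Dudley's entropy bound. That theorem concerns a different estimator and makes no statement about $\wh\Pi_N$. We use none of these results.

\subsection{Proposed approach.}

We prove one expansion of $\wh L$ that is valid on all of $\Theta$, namely \eqref{eq:expansion} below. It rests on three observations.

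First, $\wh L(\theta)$ is the root of a monotone equation, so we can guess the root and check the guess, in the manner of \citet{Huber} and \citet{Catoni}. Our guess is that $\wh L$ has the same increments as the ordinary empirical risk. One Taylor expansion of $\rho'$ bounds the error.

Second, the error terms can be measured by an $L^q$ norm of their difference quotients. This seminorm controls a weighted supremum, by a form of the lemma of \citet{GRR}, and independent sums in it obey a variance inequality. Treating Lipschitz processes through such type~2 inequalities goes back to \citet{Zinn}. We choose the weight so that all distances from $\theta_0$ are covered at once.

Third, the bias is small because block averages are nearly symmetric, a principle used by \citet{M18}. Both bias terms are expectations of odd functions. We bound them by the replacement method of \citet{Lindeberg}, comparing a sum with its own negative, so that no Gaussian approximation is needed.

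The passage from the expansion to the posterior is the standard one, as in \citet{CH}, and we include it. The only probabilistic results quoted without proof are the symmetrization inequality, Khintchine's inequality and the classical central limit theorem.

\section{Main results.}

We number the theorems as in \citet{MY} and list the assumptions afterwards. Limits are taken as $n\to\infty$. Constants $C$ may depend on $P$, the model, $\pi$ and $\rho$, but not on $n$, $k$ or $\cO$. Let $\wt\theta_N$ and $\wh\theta_N$ be any measurable minimizers over $\Theta$ of $\wh L$ and of $\wh L-N^{-1}\log\pi$, respectively. The first statement is a by-product of the method.

\begin{theorem}\label{th:1}
Let Assumptions \ref{a:rho}--\ref{a:prior} hold, and let $\cO<k/16$. There is a constant $C$ with the following properties.
\begin{enumerate}
\item For large $n$, with probability at least $0.99$,
\[
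\|\wh\theta_N-\theta_0\|^2\le C\Big(\frac{\Delta_n\cO}{k\sqrt n}+\Big(\frac kN\Big)^{(1+\tau)/2}+\frac1{\sqrt N}\Big).
\]
\item If $k=O(n^\tau)$ and $N\delta_N^2-C\Delta_n\cO\sqrt n\to\infty$, then $\wh\Pi_N(\|\theta-\theta_0\|\ge\delta_N)\toP0$.
\end{enumerate}
\end{theorem}

The main result is the Bernstein--von Mises theorem. Write $H=\partial^2_\theta L(\theta_0)$, $\dot\ell(x)=\partial_\theta\ell(\theta_0,x)$ and $I(\theta_0)=\E\,\dot\ell(X)\dot\ell(X)^T$.

\begin{theorem}\label{th:2}
Let Assumptions \ref{a:rho}--\ref{a:prior} hold, and let $\cO=0$ and $k=O(n^\tau)$. Then
\[
\Big\|\wh\Pi_N-\mathcal N\Big(\wt\theta_N,\frac1NH^{-1}\Big)\Big\|_{\mathrm{TV}}\toP0,
\qquad
\sqrt N(\wt\theta_N-\theta_0)\overset{d}{\longrightarrow}\mathcal N\big(0,H^{-1}I(\theta_0)H^{-1}\big).
\]
In addition, $\|\wh\Pi_N-\Pi_N\|_{\mathrm{TV}}\toP0$.
\end{theorem}

\begin{assumption}\label{a:rho}
The loss $\rho$ is even and of class $C^5$, with $0\le\rho''\le1$. Its derivative is the identity on $[-1,1]$ and is constant on $[2,\infty)$.
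\end{assumption}

\begin{assumption}\label{a:hess}
The risk $L$ is twice differentiable at $\theta_0$, and $H$ is positive definite.
\end{assumption}

\begin{assumption}\label{a:lip}
There are $\tau\in(0,1]$ and $V\in L^{2+\tau}(P)$ such that, for $P$-almost every $x$, the function $\ell(\cdot,x)$ is $V(x)$-Lipschitz on $\Theta$ and differentiable at $\theta_0$.
\end{assumption}

\begin{assumption}\label{a:prior}
The density $\pi$ is bounded, and it is continuous and positive at $\theta_0$.
\end{assumption}

\begin{remark}
These conditions hold in the setting of \citet{MY}. Only the Lipschitz condition needs comment, since they record it locally, after their Assumption~3. Cover $\Theta$ by finitely many open balls, centered at points $\theta_i\in\Theta$, on each of which it holds with a common $V_0\in L^{2+\tau}(P)$. Each $f_{\theta_i}$ lies in $L^{2+\tau}(P)$. For connected $\Theta$ this follows by passing through overlapping balls; in general it is the moment hypothesis of their uniform deviation bound (their Lemma~2). Hence $F=\sup_\Theta|f_\theta|\in L^{2+\tau}(P)$. If $r$ is a Lebesgue number of the cover, then $V=V_0+2F/r$ satisfies Assumption~\ref{a:lip}.
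\end{remark}

\begin{remark}
Theorem~\ref{th:2} is somewhat stronger than the original. It does not require equicontinuity of the empirical process of the scores (their Assumption~4), differentiability away from $\theta_0$, or $\Delta_n=o(\sqrt n)$. It also relaxes $k=o(n^\tau)$ to $k=O(n^\tau)$. For $\tau=1$ this admits $k\asymp\sqrt N$, the choice that Minsker and Yao recommend in practice.
\end{remark}

\section{An example.}

The constant in Theorem~\ref{th:1} depends on the model, as do the constants in the proof given by \citet{MY}. The arXiv version of their paper states part (2) with $C=1$. The following example shows that the constant cannot be omitted. It has no bearing on Theorem~\ref{th:2}.

Take the model $\mathcal N(\theta,25)$ with $\Theta=[-1,1]$, $P=\mathcal N(0,25)$, $\theta'=0$ and the uniform prior. Let $\Delta_n=o(\sqrt n)$, define $\delta_N$ by $N\delta_N^2=2\Delta_n\sqrt n$, and replace one observation by $2N\delta_N$. Uniformly in $j$ and $|\theta|\le2\delta_N$,
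\[
\sqrt n\,|\bar L_j(\theta)-L(\theta)|/\Delta_n\le 8/25+o_P(1).
\]
So, with probability tending to one, only the quadratic part of $\rho$ is involved for these $\theta$, and $\wh L(\theta)$ is the ordinary average. The density of $\wh\Pi_N$ on $[-2\delta_N,2\delta_N]$ is then proportional to a normal density with variance $25/N$ and mean $2\delta_N+O_P(N^{-1/2})$. Therefore $\wh\Pi_N(|\theta|\ge\delta_N)\toP1$, although $N\delta_N^2-\Delta_n\sqrt n\to\infty$.

\section{Discussion.}

The proof shows what each tuning condition does. The condition $\Delta_n\to\infty$ ensures that the estimator downweights only a vanishing fraction of the blocks. The condition $k=O(n^\tau)$ keeps the resulting bias, and the quadratic Taylor remainder, below the scale of the posterior. The derivatives of $\rho$ beyond the third are used only to bound the bias.

We retain the compactness of $\Theta$ and the smoothness of $\rho$. In particular, the argument does not address the conjecture of \citet{MY} that the theorem fails for the classical median of means, where $\rho(z)=|z|$.

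\section{Proofs.}

We begin by stating three lemmas, which are proved in the appendix. The proof of Theorem~\ref{th:2} in Section~\ref{sec:bvm} depends only on Section~\ref{sec:prelim}.

\subsection{Preliminaries.}\label{sec:prelim}

Throughout, $n$ is large, $\Delta=\Delta_n$ and $\psi=\rho'$. The function $\psi$ is odd, its first four derivatives are bounded, and
\begin{equation}\label{eq:psi}
|\psi|\le2,\qquad 0\le1-\psi'(z)\le\min(1,|z|).
\end{equation}
For $y\in\R^k$ write $\av y=k^{-1}\sum_jy_j$. Products and functions of such vectors are taken coordinatewise. Let $T(y)$ denote a root of the nondecreasing function $\Psi_y(t)=\av{\psi(t-y)}$.

\begin{lemma}\label{l:root}
If $\av{|y|}\le1/8$, then $T(y)$ is unique and the following hold.
\begin{enumerate}
\item[(a)] $|T(y)|\le2|\av{\psi(y)}|$.
\item[(b)] If also $\av{|y+v|}\le1/8$, then, with $b=1-\psi'(y)$,
\[
|T(y+v)-T(y)-\av v|\le C\big(|\av{bv}|+\av b\,|\av v|+|T(y)|\,\av{|v|}+\av{v^2}\big).
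\]
\item[(c)] If $y'$ differs from $y$ in at most $m<k/16$ coordinates, then $|T(y')-T(y)|\le8m/k$.
\end{enumerate}
\end{lemma}

Let $q=2d+8$, and let $\nu$ be the probability measure on $\R^d$ with density proportional to $(1+\|s\|)^{-d-1}$. For a Lipschitz function $F:\R^d\to\R$ define
\[
\delta F(s,t)=\frac{F(s)-F(t)}{\|s-t\|},\qquad \|F\|_*=\|\delta F\|_{L^q(\nu\otimes\nu)}.
\]
This seminorm is at most the Lipschitz constant of $F$.

\begin{lemma}\label{l:norm}
(a) For every $h\in\R^d$, we have $|F(h)-F(0)|\le C(1+\|h\|)^{5/4}\|F\|_*$.

(b) Let $F_1,\ldots,F_m$ be i.i.d.\ random Lipschitz functions with integrable values and Lipschitz constants. For $2\le r\le q$,
\[
\E\Big\|\frac1{\sqrt m}\sum_{i=1}^m(F_i-\E F_i)\Big\|_*^r\le C\,\E\|F_1\|_*^r.
\]
In both parts, $C$ depends only on $d$.
\end{lemma}

\begin{lemma}\label{l:flip}
Let $\phi(x_1,x_2)$ be either $\psi(x_1)$ or $(1-\psi'(x_1))x_2$. Let $\xi_1,\ldots,\xi_n$ be i.i.d.\ centered vectors in $\R^2$ with $\mu=\E\|\xi_1\|^{2+\tau}\le1$. Then, with $C$ depending only on $\rho$,
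\[
\Big|\E\,\phi\Big(\frac1{\sqrt n}\sum_{i=1}^n\xi_i\Big)\Big|\le C\mu\,n^{-\tau/2}.
\]
\end{lemma}

Extend $f_\theta(x)$ to all $\theta\in\R^d$ by the formula $\min_{\eta\in\Theta}\{f_\eta(x)+V(x)\|\theta-\eta\|\}$ of \citet{McShane}. The extension is $V(x)$-Lipschitz. Define i.i.d.\ processes, built from the uncorrupted sample, by
\[
Y_j(\theta)=\frac1{\Delta\sqrt n}\sum_{i\in G_j}\big(f_\theta(X_i)-\E f_\theta(X)\big),\qquad j=1,\ldots,k.
\]
Let $\wh L^\circ$ be the estimator \eqref{eq:Lhat} computed from that sample. The first-order condition in \eqref{eq:Lhat} reads
\begin{equation}\label{eq:rep}
\wh L^\circ(\theta)=L(\theta)+\frac{\Delta}{\sqrt n}\,T(Y(\theta)).
\end{equation}
Since $Y_j(\theta')=0$ and $\Theta$ is bounded, Lemma~\ref{l:norm} gives
\begin{equation}\label{eq:Y}
\E\sup_{\theta\in\Theta}Y_j(\theta)^2\le C\,\E\|Y_j\|_*^2\le C\Delta^{-2}.
\end{equation}
By Markov's inequality, the event $\mathcal E=\{\sup_\Theta\av{|Y(\theta)|}\le1/8\}$ has probability at least $1-C/\Delta\to1$. On $\mathcal E$, Lemma~\ref{l:root} applies at every $\theta\in\Theta$.

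Finally, there is $c_0>0$ such that
\begin{equation}\label{eq:growth}
L(\theta)-L(\theta_0)\ge2c_0\|\theta-\theta_0\|^2\qquad\text{for all }\theta\in\Theta.
\end{equation}
Near $\theta_0$ this follows from Assumption~\ref{a:hess}. Elsewhere it follows from compactness, continuity of $L$ and uniqueness of the minimizer.

\subsection{Proof of Theorem \ref{th:1}, Part (1).}

At most $\cO$ blocks are corrupted. On $\mathcal E$, parts (c) and (a) of Lemma~\ref{l:root} therefore give, for all $\theta\in\Theta$,
\begin{equation}\label{eq:outliers}
|\wh L(\theta)-\wh L^\circ(\theta)|\le\frac{8\Delta\cO}{k\sqrt n},
\qquad
|\wh L^\circ(\theta)-L(\theta)|\le\frac{2\Delta}{\sqrt n}\,|\av{\psi(Y(\theta))}|.
\end{equation}
The function $\psi\circ Y_j$ vanishes at $\theta'$, and $\|\psi\circ Y_j\|_*\le\|Y_j\|_*$ because $\psi$ is $1$-Lipschitz. Bound the centered part of $\av{\psi(Y(\theta))}$ by Lemma~\ref{l:norm} and \eqref{eq:Y}, and bound its mean by Lemma~\ref{l:flip}. This yields
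\[
\E\sup_\Theta|\av{\psi(Y(\theta))}|\le C\Delta^{-1}\big(k^{-1/2}+n^{-\tau/2}\big).
\]
By \eqref{eq:growth} and the definition of $\wh\theta_N$,
\[
2c_0\|\wh\theta_N-\theta_0\|^2\le2\sup_\Theta|\wh L-L|+\frac1N\log\frac{\sup\pi}{\pi(\theta_0)}.
\]
Markov's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{th:2}.}\label{sec:bvm}

Now $\wh L=\wh L^\circ$. Put $\theta_h=\theta_0+h/\sqrt N$, $\Theta_N=\sqrt N(\Theta-\theta_0)$, and
\[
\Lambda_N(h)=N\big(\wh L^\circ(\theta_h)-\wh L^\circ(\theta_0)\big),\qquad S_N=\frac1{\sqrt N}\sum_{i=1}^N\dot\ell(X_i).
\]
We have $\|\dot\ell\|\le V$, and $\E\dot\ell(X)=\partial_\theta L(\theta_0)=0$ by dominated convergence. Hence $S_N$ converges in law to $\mathcal N(0,I(\theta_0))$.

\medskip\noindent\textbf{Step 1: the expansion.}
Call a sequence of random functions $F_N$ \emph{negligible} if $\sup_{h\in\Theta_N}|F_N(h)|/(1+\|h\|)^2\toP0$. By Lemma~\ref{l:norm}(a), this holds whenever $F_N(0)=0$ and $\|F_N\|_*\toP0$. We claim that
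\begin{equation}\label{eq:expansion}
\Lambda_N(h)-N\big(L(\theta_h)-L(\theta_0)\big)-h^TS_N\quad\text{is negligible.}
\end{equation}

The function $g_h(x)=\sqrt N(f_{\theta_h}(x)-f_{\theta_0}(x))$ is $V(x)$-Lipschitz in $h$ and vanishes at $h=0$. Set
\[
D_j(h)=\frac1{\sqrt n}\sum_{i\in G_j}\big(g_h(X_i)-\E g_h(X)\big),\qquad y=Y(\theta_0),\qquad b=1-\psi'(y).
\]
By Lemma~\ref{l:norm}(b), \eqref{eq:psi} and \eqref{eq:Y},
\begin{equation}\label{eq:moments}
\E\|D_1\|_*^{2+\tau}\le C,\qquad \E\|\sqrt k\av D\|_*^2\le C,\qquad 0\le b_1\le1,\qquad \E b_1\le C/\Delta.
\end{equation}

The difference $\sqrt k\av{D(h)}-h^TS_N$ is the centered, normalized sum of the $N$ functions $h\mapsto g_h(X_i)-h^T\dot\ell(X_i)$. Their difference quotients are bounded by $2V(X_i)$ and tend to zero pointwise, by differentiability at $\theta_0$. Lemma~\ref{l:norm}(b) with $r=2$ and dominated convergence show that this difference is negligible.

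Next, $Y(\theta_h)=y+v$ with $v=D(h)/(\Delta\sqrt N)$. On $\mathcal E$, formula \eqref{eq:rep} and Lemma~\ref{l:root}(b) give, for all $h\in\Theta_N$ and with $D=D(h)$,
\begin{multline*}
\big|\Lambda_N(h)-N(L(\theta_h)-L(\theta_0))-\sqrt k\av D\big|\\
\le C\Big(\sqrt k\,|\av{bD}|+\av b\sqrt k\,|\av D|+\sqrt k\,|T(y)|\,\av{|D|}+\frac{\av{D^2}}{\Delta\sqrt n}\Big).
\end{multline*}
We check that the four terms on the right are negligible.

\begin{enumerate}
\item The functions $b_jD_j$ are i.i.d. By Lemma~\ref{l:norm}(b), H\"older's inequality and \eqref{eq:moments},
\[
\E\big\|\sqrt k\,(\av{bD}-\E b_1D_1)\big\|_*^2\le C\,\E\big(b_1^2\|D_1\|_*^2\big)\le C(\E b_1)^{\tau/(2+\tau)}\to0.
\]
To bound the mean at $h\ne0$, apply Lemma~\ref{l:flip} to the centered versions of the vectors $\Delta^{-1}\big(f_{\theta_0}(X_i),\,g_h(X_i)/\|h\|\big)$. For these, $\mu\le C\Delta^{-2-\tau}$ uniformly in $h$, so
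\[
\sqrt k\,|\E b_1D_1(h)|\le C\|h\|\,\Delta^{-1-\tau}\sqrt{k/n^\tau}\le C\|h\|/\Delta.
\]

\item By \eqref{eq:moments}, $\av b\toP0$ and $\|\sqrt k\av D\|_*=O_P(1)$.

\item By Lemma~\ref{l:norm}(a) and \eqref{eq:moments}, $\av{|D(h)|}\le O_P(1)(1+\|h\|)^{5/4}$ uniformly in $h$. Also $\sqrt k\,T(y)\toP0$ by Lemma~\ref{l:root}(a), since \eqref{eq:Y} and Lemma~\ref{l:flip} give
\[
k\,\E\av{\psi(y)}^2\le\E y_1^2+k\big(\E\psi(y_1)\big)^2\le C\Delta^{-2}(1+k/n^\tau)\to0.
\]

\item On $\Theta_N$ we have $1+\|h\|\le C\sqrt N\le Cn$, because $k=O(n)$. Lemma~\ref{l:norm}(a) then gives
\[
\frac{\av{D(h)^2}}{\Delta\sqrt n\,(1+\|h\|)^2}
\le\frac{C(1+\|h\|)^{1/2}}{\Delta\sqrt n}\cdot\frac1k\sum_{j=1}^k\|D_j\|_*^2
\le\frac C{\Delta k}\sum_{j=1}^k\|D_j\|_*^2\toP0.
\]
\end{enumerate}
This proves \eqref{eq:expansion}.

\medskip\noindent\textbf{Step 2: the posterior.}
Let $Q_N(h)=h^TS_N+\frac12h^THh$, which is minimized at $Z_N=-H^{-1}S_N$. By \eqref{eq:expansion} and Assumption~\ref{a:hess},
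\begin{equation}\label{eq:local}
\sup_{\|h\|\le R}|\Lambda_N(h)-Q_N(h)|\toP0\qquad\text{for every }R.
\end{equation}
With probability tending to one, the function in \eqref{eq:expansion} is at most $\frac{c_0}2(1+\|h\|^2)$ in absolute value on $\Theta_N$. Set $\Lambda_N=+\infty$ off $\Theta_N$ and $\pi=0$ off $\Theta$. On that event, \eqref{eq:growth} gives for all $h$
\begin{equation}\label{eq:tail}
\min\{\Lambda_N(h),Q_N(h)\}\ge c_0\|h\|^2-M_N,\qquad M_N=\frac{c_0}2+\frac{\|S_N\|^2}{2c_0}=O_P(1).
\end{equation}

Put $u_N(h)=\pi(\theta_h)e^{-\Lambda_N(h)}$ and $w_N(h)=\pi(\theta_0)e^{-Q_N(h)}$. The integral of $|u_N-w_N|$ over $\{\|h\|\le R\}$ is $o_P(1)$, by \eqref{eq:local}, \eqref{eq:tail} and the continuity of $\pi$ at $\theta_0$. By \eqref{eq:tail}, the rest of the integral is at most $Ce^{M_N}\int_{\|h\|>R}e^{-c_0\|h\|^2}dh$. Since $R$ is arbitrary, $\int|u_N-w_N|\toP0$. Completing the square shows that $\int w_N\ge\pi(\theta_0)\int e^{-h^THh/2}dh>0$. Hence
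\[
\int\Big|\frac{u_N}{\int u_N}-\frac{w_N}{\int w_N}\Big|\le\frac{2\int|u_N-w_N|}{\int w_N}\toP0.
\]
In terms of $\theta$, this says that
\begin{equation}\label{eq:bvm}
\big\|\wh\Pi_N-\mathcal N\big(\theta_0+Z_N/\sqrt N,\;N^{-1}H^{-1}\big)\big\|_{\mathrm{TV}}\toP0.
\end{equation}

\medskip\noindent\textbf{Step 3: the centering.}
The point $\wt h=\sqrt N(\wt\theta_N-\theta_0)$ minimizes $\Lambda_N$. Since $\Lambda_N(\wt h)\le\Lambda_N(0)=0$, inequality \eqref{eq:tail} gives $\wt h=O_P(1)$. As $Z_N=O_P(1)$ too, \eqref{eq:local} yields
\[
\tfrac12(\wt h-Z_N)^TH(\wt h-Z_N)=Q_N(\wt h)-Q_N(Z_N)=\Lambda_N(\wt h)-\Lambda_N(Z_N)+o_P(1)\le o_P(1).
\]
Thus $\wt h-Z_N\toP0$. This gives the limit law of $\wt h$, and it allows us to move the center in \eqref{eq:bvm} to $\wt\theta_N$. Finally, $Z_N$ does not depend on the blocks, and \eqref{eq:bvm} with $k=1$ applies to $\Pi_N$. Hence $\|\wh\Pi_N-\Pi_N\|_{\mathrm{TV}}\toP0$. \qed

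\subsection{Proof of Theorem \ref{th:1}, Part (2).}

Keep $u_N$ as above, computed from the uncorrupted sample. Step~2 shows that $1/\int u_N=O_P(1)$. By the first bound in \eqref{eq:outliers} and by \eqref{eq:tail}, with probability tending to one,
\[
\wh\Pi_N(\|\theta-\theta_0\|\ge\delta_N)
\le e^{16\Delta\cO\sqrt n}\,\frac{\int_{\|h\|\ge\sqrt N\delta_N}u_N}{\int u_N}
\le O_P(1)\exp\Big(16\Delta\cO\sqrt n-\frac{c_0}2N\delta_N^2\Big).
\]
Any $C\ge32/c_0$ has the required property. \qed

\begin{thebibliography}{99}

\bibitem[Brunel(2026)]{Brunel}
Brunel, V.-E. (2026). Bernstein--von Mises theorem for log-concave posteriors. arXiv:2602.10256.

\bibitem[Catoni(2012)]{Catoni}
Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 1148--1185.

\bibitem[Chernozhukov and Hong(2003)]{CH}
Chernozhukov, V. and Hong, H. (2003). An MCMC approach to classical estimation. \emph{J. Econometrics} 115, 293--346.

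\bibitem[Garsia et~al.(1970)]{GRR}
Garsia, A.~M., Rodemich, E. and Rumsey, H., Jr. (1970). A real variable lemma and the continuity of paths of some Gaussian processes. \emph{Indiana Univ. Math. J.} 20, 565--578.

\bibitem[Huber(1964)]{Huber}
Huber, P.~J. (1964). Robust estimation of a location parameter. \emph{Ann. Math. Statist.} 35, 73--101.

\bibitem[Kleijn and van der Vaart(2012)]{KvdV}
Kleijn, B.~J.~K. and van der Vaart, A.~W. (2012). The Bernstein--von Mises theorem under misspecification. \emph{Electron. J. Stat.} 6, 354--381.

\bibitem[Ledoux and Talagrand(1991)]{LT}
Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem[Lindeberg(1922)]{Lindeberg}
Lindeberg, J.~W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} 15, 211--225.

\bibitem[Marusic et~al.(2025)]{MAR}
Marusic, J., Avella Medina, M. and Rush, C. (2025). A theoretical framework for M-posteriors: frequentist guarantees and robustness properties. arXiv:2510.01358.

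\bibitem[McShane(1934)]{McShane}
McShane, E.~J. (1934). Extension of range of functions. \emph{Bull. Amer. Math. Soc.} 40, 837--842.

\bibitem[Miller(2021)]{Miller}
Miller, J.~W. (2021). Asymptotic normality, concentration, and coverage of generalized posteriors. \emph{J. Mach. Learn. Res.} 22. arXiv:1907.09611.

\bibitem[Minsker(2018)]{M18}
Minsker, S. (2018). Uniform bounds for robust mean estimators. arXiv:1812.03523.

\bibitem[Minsker(2020)]{M20}
Minsker, S. (2020). Asymptotic normality of robust risk minimizers. arXiv:2004.02328.

\bibitem[Minsker and Yao(2025)]{MY}
Minsker, S. and Yao, S. (2025). Generalized median of means principle for Bayesian inference. \emph{Machine Learning}, doi:10.1007/s10994-025-06754-9. arXiv:2203.06617.

\bibitem[van der Vaart(1998)]{vdV}
van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Zinn(1977)]{Zinn}
Zinn, J. (1977). A note on the central limit theorem in Banach spaces. \emph{Ann. Probab.} 5, 283--286.

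\end{thebibliography}

\appendix
\section{Technical results.}

\begin{proof}[Proof of Lemma \ref{l:root}]
The function $\psi$ is $1$-Lipschitz and is the identity on $[-1,1]$. Together with \eqref{eq:psi}, this gives for $|t|\le3/8$
\[
|\Psi_y(t)-t|\le\av{|y|}\le\tfrac18,\qquad \Psi_y'(t)\ge1-|t|-\av{|y|}\ge\tfrac12.
\]
So the nondecreasing function $\Psi_y$ has exactly one root, $|T(y)|\le1/8$, and
\begin{equation}\label{eq:guess}
|t-T(y)|\le2|\Psi_y(t)|\qquad\text{for }|t|\le3/8.
\end{equation}

(a) Take $t=0$ in \eqref{eq:guess}.

(b) Put $t_0=T(y)$ and $w=v-\av v$. Since $\Psi_y(t_0)=0$ and $\psi''$ is bounded, Taylor's formula gives
\[
\Psi_{y+v}(t_0+\av v)=\av{\psi(t_0-y-w)}=-\av{\psi'(t_0-y)\,w}+O(\av{w^2}).
\]
Here $\psi'(t_0-y_j)=1-b_j+O(|t_0|)$, because $\psi'$ is even. As $\av w=0$, the right side equals $\av{bw}+O(|t_0|\av{|w|}+\av{w^2})$. Moreover,
\[
\av{bw}=\av{bv}-\av b\av v,\qquad \av{|w|}\le2\av{|v|},\qquad \av{w^2}\le\av{v^2}.
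\]
Now apply \eqref{eq:guess} to $y+v$ at the point $t=t_0+\av v$, which satisfies $|t|\le1/8+1/4$.

(c) Since $|\Psi_y-\Psi_{y'}|\le4m/k$, we have $|\Psi_y(T(y'))|\le4m/k<1/4$. By monotonicity, $|\Psi_y(t)|\ge1/4$ whenever $|t|\ge3/8$. Hence \eqref{eq:guess} applies at $t=T(y')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:norm}]
(a) Let $R=1+\|h\|$, and write $F_A$ for the Lebesgue average of $F$ over $A$. The density of $\nu$ is at least $R^{-d-1}/C$ on $B(0,2R)$. If $A,A'\subset B(0,2R)$ are intersecting balls with radii in $[a/2,a]$, then by Jensen's inequality
\[
|F_A-F_{A'}|\le4a\Big(\frac1{|A||A'|}\int_A\int_{A'}|\delta F|^q\Big)^{1/q}\le Ca^{1-2d/q}R^{(2d+2)/q}\|F\|_*.
\]
Sum this over consecutive pairs in the sequence
\[
\ldots,\ B(0,R/4),\ B(0,R/2),\ B(0,R),\ B(h,R),\ B(h,R/2),\ B(h,R/4),\ \ldots
\]
The averages tend to $F(0)$ and $F(h)$ at the two ends. Since $q>2d$, the series converges, and its sum is at most $CR^{1+2/q}\|F\|_*\le CR^{5/4}\|F\|_*$.

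(b) Let $\varepsilon_i$ be independent random signs. The symmetrization inequality bounds the left side by $2^r\,\E\|m^{-1/2}\sum_i\varepsilon_iF_i\|_*^r$. Khintchine's inequality states that $\E|\sum_i\varepsilon_ia_i|^q\le C_q(\sum_ia_i^2)^{q/2}$ for real numbers $a_i$. For both, see \citet[Lemmas 6.3 and 4.1]{LT}. Condition on the $F_i$, apply Khintchine's inequality at each point $(s,t)$, and use the triangle inequality in $L^{q/2}$:
\[
\Big(\E_\varepsilon\Big\|\sum_i\varepsilon_iF_i\Big\|_*^q\Big)^{2/q}
\le C\Big\|\sum_i(\delta F_i)^2\Big\|_{L^{q/2}(\nu\otimes\nu)}
\le C\sum_i\|F_i\|_*^2.
\]
Since $2\le r\le q$, two applications of Jensen's inequality give
\[
\E\Big\|\frac1{\sqrt m}\sum_i\varepsilon_iF_i\Big\|_*^r\le C\,\E\Big(\frac1m\sum_i\|F_i\|_*^2\Big)^{r/2}\le C\,\E\|F_1\|_*^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:flip}]
In both cases $\phi$ is odd, and $\phi$ and its derivatives up to order three are bounded by $C(1+\|x\|)$. Therefore
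\[
|\phi(x+a)-\phi(x-a)-2a^T\nabla\phi(x)|\le C(1+\|x\|)\|a\|^{2+\tau}.
\]
For $\|a\|\le1$ this is Taylor's formula, in which the quadratic terms cancel. For $\|a\|>1$, each of the three terms is at most $C(1+\|x\|)\|a\|$.

Put $a_i=\xi_i/\sqrt n$, $S=\sum_ia_i$ and $U_i=\sum_{l>i}a_l-\sum_{l<i}a_l$. Changing the signs one at a time gives
\[
2\phi(S)=\phi(S)-\phi(-S)=\sum_{i=1}^n\big(\phi(U_i+a_i)-\phi(U_i-a_i)\big).
\]
The vector $a_i$ is centered and independent of $U_i$, so $\E\,a_i^T\nabla\phi(U_i)=0$. Also $\E\|U_i\|\le(\E\|\xi_1\|^2)^{1/2}\le1$. Each of the $n$ summands therefore has expectation at most $C\mu\,n^{-1-\tau/2}$ in absolute value.
\end{proof}

\end{document}
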